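\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mg}{\underline{g}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title[Optimal well-posedness for the Euler-Nordstr\"om system]{Optimal Sobolev Well-Posedness for the Euler-Nordstr\"om System with Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sobolev spaces in which the Euler-Nordstr\"om system is locally well-posed for perturbations of a quiet fluid. Let the fluid data lie in $H^s$, $s>0$, and the gravitational data in $H^r\times H^{r-1}$. We prove that the system is well-posed if and only if $s>5/2$ and $s\le r\le s+2$. The only exception is the radiation fluid, which decouples from gravity and for which the condition is $s>5/2$. Outside this range there is norm inflation, and if $s>3/2$ and $r>5/2$, then even local existence fails. Inside it, the solution map is nowhere locally uniformly continuous, which answers a question of Speck.
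\end{abstract}
\maketitle

\section{Introduction}

A quasilinear symmetric hyperbolic system on $\R^{1+3}$ is well-posed in $H^s$ for $s>5/2$ \cite{Kato,Majda}. For a particular system, the general theory leaves two questions open: whether this threshold can be lowered, and whether different unknowns can be given different regularities.

We answer both for the Euler-Nordstr\"om system with cosmological constant (EN$_\kappa$), in which a relativistic perfect fluid interacts with a scalar gravitational potential $\phi$. Let $X^{s,r}$ be the space of perturbations of a constant state for which the fluid variables are in $H^s$ and $(\phi,\partial_t\phi)$ is in $H^r\times H^{r-1}$. Speck \cite{Speck} used Christodoulou's energy currents \cite{Chr} to prove well-posedness in $X^{N,N+1}$ for integers $N\ge3$. He left open whether the solution map is H\"older continuous. Our result is summarized below, and the precise statements are in Section \ref{S:Theorems}.

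\medskip
\noindent\textbf{Main Theorem (Optimal Well-Posedness).} \emph{Let $s>0$ and $r\in\R$, and suppose that the equation of state is not $\rho=3p$. Then the EN$_\kappa$ system is locally well-posed in $X^{s,r}$ if and only if}
\begin{equation}\label{E:Range}
s>\tfrac52\qquad\text{and}\qquad s\le r\le s+2.
\end{equation}
\emph{When \eqref{E:Range} holds, the solution map is not uniformly continuous on any open set. When it fails, there is norm inflation; if moreover $s>3/2$ and $r>5/2$, then some data launch no solution in $X^{s,r}$ at all. For $\rho=3p$, the system is well-posed if and only if $s>5/2$.}
\medskip

The energy current of \cite{Speck} yields a Friedrichs symmetrizer, so the line $r=s+1$, $s>5/2$, is covered by Kato's theory, and we do not claim it as new. For any other $r$, the standard energy estimate for the coupled system loses derivatives. We recover them from the fact that sound is slower than light. Gains of this nonresonant kind are known for a wave equation coupled to a kinetic equation \cite{BGP} or to a second wave equation \cite{OTT}. For the Einstein-Euler system, Brauer and Karp \cite{BK} have a local existence theorem in weighted spaces with the metric and the fluid at the same order $s>5/2$. This is a counterpart of the edge $r=s$. Their recent work \cite{BK2} on Nordstr\"om's theory concerns global solutions of the field equation.

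Without gravity, the regularity of the sound waves can be lowered to $H^{2+}$ if the vorticity, and the entropy when present, are assumed to be smoother. See \cite{DLMS,Wang} for the compressible Euler equations and \cite{Yu,Zhang} for the relativistic ones. Shock formation gives ill-posedness of the compressible Euler equations in $H^2$ \cite{ACY}. Our negative result extends up to and including $s=5/2$, and it also holds without gravity (Remark \ref{R:Euler}). It shows that some additional assumption of this type is indispensable. We obtain it by transferring theorems of Bourgain and Li \cite{BL} and of Luo \cite{Luo} on incompressible flow through a low Mach number limit in the manner of Klainerman and Majda \cite{KM}. Nonuniform dependence is known for two-dimensional gas dynamics \cite{HKT}; our proof adapts an idea that Inci \cite{Inci} used for incompressible flow.

We do not treat data with vacuum, nor the finer spaces in which the vorticity is given its own regularity.

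\section{Remarks on the Notation}

Points of spacetime are written $(t,x)$ with $x\in\R^3$. Greek indices run over $0,\dots,3$ and Latin ones over $1,2,3$. They are raised and lowered with $\Mg=\operatorname{diag}(-1,1,1,1)$. We write $D=(\partial_t,\nabla)$, $\Lambda=(1-\Delta)^{1/2}$, and $H^\infty=\bigcap_kH^k$. Norms are taken over $\R^3$, and $\dot H^s$ is the homogeneous Sobolev space. The notation $a\lesssim b$ means $a\le Cb$.

\section{The EN$_\kappa$ Model}\label{S:Model}

We use the model of \cite{Speck}. The energy density $\rho>0$ is a smooth function of the number density $n>0$ and the entropy $\eta>0$. The pressure $p=n\partial_n\rho-\rho$ is positive, satisfies $\partial_np>0$, and attains every positive value for each $\eta$. We may therefore regard $\rho$ as a function of $(\eta,p)$. The sound speed $\sigma$, defined by $\sigma^2=\partial_np/\partial_n\rho$, satisfies $0<\sigma<1$.

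The physical metric is $e^{2\phi}\Mg$, and $e^{-\phi}U$ is the four-velocity, so that $U^0=(1+U^kU_k)^{1/2}$. Set
\[
P=e^{4\phi}p,\quad R=e^{4\phi}\rho,\quad Q=\sigma^2(R+P),\quad \Pi^{\mu\nu}=\Mg^{\mu\nu}+U^\mu U^\nu .
\]
The EN$_\kappa$ system is
\begin{align}
U^\mu\partial_\mu\eta&=0,\label{E:EN1}\\
U^\mu\partial_\mu P+Q\,\partial_\mu U^\mu&=(4P-3Q)U^\mu\partial_\mu\phi,\label{E:EN2}\\
(R+P)U^\mu\partial_\mu U^j+\Pi^{\mu j}\partial_\mu P&=(3P-R)\Pi^{\mu j}\partial_\mu\phi,\label{E:EN3}\\
-\partial_t^2\phi+\Delta\phi-\kappa^2\phi&=R-3P.\label{E:EN4}
\end{align}
We group the unknowns as
\[
W=(\eta,P,U^1,U^2,U^3),\qquad Y=(W,\phi),\qquad V=(W,\phi,\partial_t\phi).
\]
The array $Y$ takes values in $\cO=\{\eta>0,\ P>0\}\subset\R^6$, on which $R$ and $Q$ are smooth. Throughout, we fix a constant solution $\bar V=(\bar\eta,\bar P,0,\bar\phi,0)$; thus $\kappa^2\bar\phi+\bar R-3\bar P=0$.

\begin{remark}\label{R:Coupled}
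We call a state \emph{coupled} if the function $\rho-3p$ of $(\eta,p)$ and its differential are both nonzero there. Such states exist unless $\rho-3p$ equals a constant $c$. In that case, solving $p=n\partial_n\rho-\rho$ gives $\rho=c/4+a(\eta)n^{4/3}$ and $p=-c/4+a(\eta)n^{4/3}/3$. Positivity as $n\to0$ then forces $c=0$. Hence coupled states exist for every equation of state other than $\rho=3p$.
\end{remark}

\section{Reformulation of the EN$_\kappa$ System}\label{S:Reformulation}

In \eqref{E:EN2} write $\partial_tU^0=U_k\partial_tU^k/U^0$. Divide that equation by $Q$, and multiply \eqref{E:EN3} by the positive definite matrix $\delta_{ij}-U_iU_j/(U^0)^2$. The left-hand sides of \eqref{E:EN1}--\eqref{E:EN3} become $M^\mu(Y)\partial_\mu W$, where the $M^\mu$ are the symmetric matrices given by
\begin{equation}\label{E:Current}
\dot W^TM^\mu\dot W=U^\mu\mathfrak q(\dot W)+2\dot P\dot U^\mu,\qquad
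\mathfrak q(\dot W)=\dot\eta^2+\frac{\dot P^2}{Q}+(R+P)\dot U^\nu\dot U_\nu .
\end{equation}
Here $\dot U^0=U_k\dot U^k/U^0$. This is the fluid part of the energy current in \cite{Speck}. By Lemma \ref{L:Cone} below, $M^0$ is positive definite. With $A^k=(M^0)^{-1}M^k$ and $\varphi=\phi-\bar\phi$, the system takes the form
\begin{equation}\label{E:System}
\partial_tW+A^k(Y)\partial_kW=B^\mu(Y)\partial_\mu\phi,\qquad(\partial_t^2+\Lambda^2)\varphi=G(Y).
\end{equation}
The vectors $B^\mu$ are smooth on $\cO$, and $G=\varphi-\kappa^2\phi-R+3P$ vanishes at $\bar Y$.

We will also use the variables $\bV=(W,\phi,\psi_0,\dots,\psi_3)$ with $\psi_\mu=\partial_\mu\phi$. They satisfy $\partial_t\phi=\psi_0$, $\partial_t\psi_k=\partial_k\psi_0$, and $\partial_t\psi_0-\partial_k\psi_k=3P-R-\kappa^2\phi$. Together with the fluid equations, these form a symmetric hyperbolic system
\begin{equation}\label{E:Symmetric}
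\cM^\mu(\bV)\partial_\mu\bV=\mathcal F(\bV),\qquad\mathcal F(\bar\bV)=0.
\end{equation}
We call data and solutions \emph{smooth} if their difference from $\bar V$ lies in $H^\infty$, continuously in time. Smooth data launch a unique smooth solution, which persists as long as $\bV$ stays in a compact subset of $\cO\times\R^4$ and $D\bV$ stays bounded \cite[Theorems 2.1 and 2.2]{Majda}. Its speed of propagation is at most $1$ \cite{Speck}.

\section{The Geometry of the EN$_\kappa$ System}\label{S:Geometry}

\subsection{Separation of the fluid characteristics from the light cone}
For $\omega\in\R^3$ let $A(\omega)=\omega_kA^k$.

\begin{lemma}\label{L:Cone}
If $|\omega|\le1$, then $M^0+\omega_kM^k$ is positive definite. In particular, the matrices $A(\omega)\mp I$ are invertible.
\end{lemma}

\begin{proof}
Let $\zeta=(1,\omega)$, so that $U^\mu\zeta_\mu>0$ and $\zeta^\mu\zeta_\mu\le0$. The vector $\dot U$ is orthogonal to $U$. Hence $\mathfrak q$ is positive definite, and
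\[
(\zeta_\mu\dot U^\mu)^2\le\Pi^{\mu\nu}\zeta_\mu\zeta_\nu\,\dot U^\alpha\dot U_\alpha\le(U^\mu\zeta_\mu)^2\,\dot U^\alpha\dot U_\alpha .
\]
Since $Q=\sigma^2(R+P)$, we also have $2|\dot P|(\dot U^\alpha\dot U_\alpha)^{1/2}\le\sigma\mathfrak q(\dot W)$. Thus \eqref{E:Current} gives $\dot W^T\zeta_\mu M^\mu\dot W\ge(1-\sigma)(U^\mu\zeta_\mu)\mathfrak q(\dot W)$.
\end{proof}

\subsection{Two operator identities}
Let $\omega(\xi)=\xi(1+|\xi|^2)^{-1/2}$. For a matrix-valued function $m(x,\omega)$ on $\R^3\times\{|\omega|\le1\}$, let $\Op(m)$ and $\Op'(m)$ be the left and right quantizations of $m(x,\omega(\xi))$. Concretely, extend $m$ in $\omega$ to a periodic function by a fixed linear extension operator, and expand $m=\sum_{\ell\in\mathbb Z^3}m_\ell(x)e^{i\ell\cdot\omega}$. If $E_\ell$ is the unitary Fourier multiplier with symbol $e^{i\ell\cdot\omega(\xi)}$, then
\[
\Op(m)u=\sum_\ell m_\ell E_\ell u,\qquad\Op'(m)u=\sum_\ell E_\ell(m_\ell u).
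\]
The coefficients decay like $(1+|\ell|)^{-4}$ when $m$ is $C^4$ in $\omega$. Therefore
\begin{equation}\label{E:OpBound}
\|\Op(m)\|_{L^2\to L^2}+\|\Op'(m)\|_{L^2\to L^2}\lesssim\sup_x\|m(x,\cdot)\|_{C^4}.
\end{equation}

For the rest of this section, $Y$ is a given function with values in a compact set $K\subset\cO$, and $Y-\bar Y\in C([0,T],H^q)\cap C^1([0,T],H^{q-1})$ for some $q>5/2$. Put
\[
L=\partial_t+A^k(Y)\partial_k,\qquad L_\pm=\partial_t\pm i\Lambda,\qquad\cN(t)=1+\|DY(t)\|_{L^\infty}.
\]

\begin{lemma}\label{L:Identities}
Let $m$ be a smooth function of $(Y,\omega)$, evaluated at $Y(t,x)$. Let $y$ and $u$ belong to $C([0,T],H^1)\cap C^1([0,T],L^2)$. Then
\begin{align}
L\Op(m)y&=\Op\big((A(\omega)\mp I)m\big)i\Lambda y+\Op(m)L_\pm y+\Op(Lm)y,\label{E:Left}\\
L_\pm\Op'(m)u&=-i\Lambda\Op'\big(m(A(\omega)\mp I)\big)u+\Op'(m)Lu+\Op'(\widetilde m)u,\label{E:Right}
\end{align}
where $\widetilde m=\partial_tm+\partial_k(mA^k)$.
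\end{lemma}

\begin{proof}
The symbol of $\partial_k$ is $\omega_k(\xi)$ times that of $i\Lambda$. By the Leibniz rule,
\[
L\Op(m)y=\Op(Lm)y+\Op(m)\partial_ty+\Op(A(\omega)m)i\Lambda y.
\]
Substituting $\partial_t=L_\pm\mp i\Lambda$ gives \eqref{E:Left}. Similarly,
\begin{align*}
\partial_t\Op'(m)u&=\Op'(\partial_tm)u+\Op'(m)Lu-\Op'(mA^k)\partial_ku,\\
\Op'(mA^k)\partial_ku&=i\Lambda\Op'(mA(\omega))u-\Op'(\partial_k(mA^k))u.
\end{align*}
Adding $\pm i\Lambda\Op'(m)u$ to the first line gives \eqref{E:Right}.
\end{proof}

\subsection{An energy estimate without loss of derivatives}
In the next lemma, the source $B^\mu\partial_\mu\chi$ is controlled by the $L^2$ norm of $\chi$.

\begin{lemma}\label{L:Linear}
Let $u,\chi\in C([0,T],H^1)\cap C^1([0,T],L^2)$ be real-valued and satisfy
\[
Lu=B^\mu(Y)\partial_\mu\chi+f,\qquad(\partial_t^2+\Lambda^2)\chi=g,
\]
with $f\in C([0,T],L^2)$ and $g\in C([0,T],H^{-1})$. Then $\mathcal E=\|u\|_{L^2}+\|\chi\|_{L^2}+\|\partial_t\chi\|_{H^{-1}}$ satisfies
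\[
\mathcal E(t)\le C(K)\Big(\mathcal E(0)+\int_0^t\big(\cN\mathcal E+\|f\|_{L^2}+\|g\|_{H^{-1}}\big)\,dt'\Big).
\]
\end{lemma}

\begin{proof}
Let $y_\pm=\chi\pm i\Lambda^{-1}\partial_t\chi$. Then $L_\pm y_\pm=\pm i\Lambda^{-1}g$, which bounds $\|y_\pm\|_{L^2}$ as required. Moreover,
\[
B^\mu\partial_\mu\chi=\sum_\pm\Op(b_\pm)i\Lambda y_\pm,\qquad b_\pm=\tfrac12(\omega_kB^k\mp B^0).
\]
By Lemma \ref{L:Cone} we may define $m_\pm=(A(\omega)\mp I)^{-1}b_\pm$. Set $\tilde u=u-\sum_\pm\Op(m_\pm)y_\pm$. By \eqref{E:Left},
\[
L\tilde u=f-\sum_\pm\big(\Op(m_\pm)L_\pm y_\pm+\Op(Lm_\pm)y_\pm\big).
\]
Hence \eqref{E:OpBound} gives $\|L\tilde u\|_{L^2}\lesssim\|f\|_{L^2}+\|g\|_{H^{-1}}+\cN\mathcal E$. The identity
\[
\frac d{dt}\langle M^0\tilde u,\tilde u\rangle=\langle(\partial_\mu M^\mu)\tilde u,\tilde u\rangle+2\operatorname{Re}\langle M^0L\tilde u,\tilde u\rangle
\]
now bounds $\|\tilde u\|_{L^2}$. Finally, $\|u-\tilde u\|_{L^2}\le C(K)\sum_\pm\|y_\pm\|_{L^2}$.
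\end{proof}

\section{Assumptions on the Initial Data}\label{S:Data}

Let $X^{s,r}=H^s(\R^3,\R^5)\times H^r\times H^{r-1}$, with norm $\|\cdot\|_{s,r}$. For $s,r>3/2$, the admissible data form the open set
\[
\cD^{s,r}=\{V\in\bar V+X^{s,r}:\ Y(\R^3)\subset\cO\}.
\]
A \emph{test datum} is an admissible datum $V_0$ with $V_0-\bar V\in C_c^\infty$. Test data are dense in $\cD^{s,r}$. A datum is \emph{coupled} if it takes a coupled value at some point.

We say that \emph{norm inflation occurs in $X^{s,r}$ at the test datum $V_0$} if, for every $\delta>0$, some test datum launches a smooth solution $V$ on an interval $[0,t_*]$, $t_*\le\delta$, with
\[
\|V(0)-V_0\|_{s,r}\le\delta,\qquad\|V(t_*)-\bar V\|_{s,r}\ge\delta^{-1}.
\]
In that case no solution map that extends the classical one can be continuous, or even locally bounded, at $V_0$. This is what we mean by failure of well-posedness.

\begin{remark}\label{R:Superposition}
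If $V$ and $V'$ are smooth solutions on $[0,T]$ launched by test data, then so is $V+(V'-\bar V)(t,x-x_0)$ for all large $|x_0|$. This follows from the finite speed of propagation.
\end{remark}

\section{The Well-Posedness and Ill-Posedness Theorems}\label{S:Theorems}

\begin{theorem}[Well-Posedness]\label{T:WP}
Assume \eqref{E:Range}. Every $V_0\in\cD^{s,r}$ launches a unique maximal solution $V\in C([0,T^*),\cD^{s,r})$, and $\partial_tV\in C([0,T^*),X^{s-1,r-1})$. For each $T<T^*$, the data in a neighborhood of $V_0$ launch solutions on $[0,T]$, and the solution map is continuous from this neighborhood into $C([0,T],\cD^{s,r})$. If $T^*<\infty$, then
\[
\inf_{[0,T^*)\times\R^3}P=0\qquad\text{or}\qquad\int_0^{T^*}\|DY(t)\|_{L^\infty}\,dt=\infty.
\]
\end{theorem}

\begin{theorem}[Nonuniform Dependence]\label{T:Nonuniform}
Assume \eqref{E:Range} and let $T>0$. The map $V_0\mapsto V(T)$ is not uniformly continuous in $X^{s,r}$ on any nonempty open subset of its domain $\{T^*>T\}$. In particular, it is nowhere locally H\"older continuous.
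\end{theorem}

\begin{theorem}[Norm Inflation]\label{T:Inflation}
Norm inflation occurs in $X^{s,r}$
\begin{enumerate}
\item[(a)] at every test datum, if $0<s\le5/2$ and $r\in\R$;
\item[(b)] at every coupled test datum, if $s>5/2$ and $r\notin[s,s+2]$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Nonexistence]\label{T:Nonexistence}
Let $s>3/2$ and $r>5/2$, and suppose that \eqref{E:Range} fails. If $s>5/2$, assume also that $\rho\not\equiv3p$. Then there is a datum in $\cD^{s,r}$ for which \eqref{E:System} has no solution in $C([0,T],\cD^{s,r})$ for any $T>0$.
\end{theorem}

\begin{corollary}\label{C:Radiation}
If $\rho\equiv3p$, the system is well-posed in $X^{s,r}$ for $s>5/2$ and all $r$, and for no $s\in(0,5/2]$.
\end{corollary}

\begin{proof}
Here $R=3P$ and $3Q=4P$. So \eqref{E:EN1}--\eqref{E:EN3} do not involve $\phi$, while \eqref{E:EN4} is the free Klein-Gordon equation. Theorem \ref{T:WP}, applied with $\phi\equiv\bar\phi$, solves the fluid equations. The negative statement is Theorem \ref{T:Inflation}(a).
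\end{proof}

These results and Remark \ref{R:Coupled} give the Main Theorem.

\subsection{The structure of the proofs}
We first prove Theorem \ref{T:WP} on the edge $r=s$, using Lemma \ref{L:Linear}. For $r>s$ the solution is then already known to exist, and \eqref{E:Right} shows that the field generated by the fluid lies in $H^{s+2}$. Theorem \ref{T:Nonuniform} is proved by moving a concentrated bump of entropy. Theorem \ref{T:Inflation}(a) comes from a low Mach number limit, and Theorem \ref{T:Inflation}(b) from a Taylor expansion in time. Theorem \ref{T:Nonexistence} combines norm inflation with a uniqueness argument. The calculus inequalities and the results on incompressible flow that we use are in the Appendix.

\subsection{Proof of Theorem \ref{T:WP}}

\subsubsection{A priori estimates}
Let $K\subset\cO$ be compact and convex, with $\bar Y\in K$. If $V$ is a smooth solution with $Y\in K$, then for every $k>0$,
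\begin{equation}\label{E:Tame}
\|V(t)-\bar V\|_{k,k}\le C\exp\Big(C\int_0^t\cN\,dt'\Big)\|V(0)-\bar V\|_{k,k},\qquad C=C(K,k).
\end{equation}
To see this, apply Lemma \ref{L:Linear} to $u=\Lambda^k(W-\bar W)$ and $\chi=\Lambda^k\varphi$, for which
\[
f=-[\Lambda^k,A^j]\partial_jW+[\Lambda^k,B^\mu]\partial_\mu\phi,\qquad g=\Lambda^kG(Y).
\]
By \eqref{E:Moser} and \eqref{E:KP}, $\|f\|_{L^2}+\|g\|_{H^{-1}}\lesssim\cN\|V-\bar V\|_{k,k}$. Gronwall's inequality gives \eqref{E:Tame}.

Next, let $V,V'\in C([0,T],\cD^{q,q})$, $q>5/2$, be two solutions with $Y,Y'\in K$. Then
\begin{equation}\label{E:Difference}
\sup_{[0,T]}\|V-V'\|_{0,0}\le C\|V(0)-V'(0)\|_{0,0},
\end{equation}
where $C$ depends on $K$, $T$, and the suprema of $|DY|$ and $|DY'|$. Indeed, Lemma \ref{L:Linear} applies to $u=W-W'$ and $\chi=\phi-\phi'$, with $g=G(Y)-G(Y')$ and
\[
f=\big(A^k(Y')-A^k(Y)\big)\partial_kW'+\big(B^\mu(Y)-B^\mu(Y')\big)\partial_\mu\phi'.
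\]
Both sources are bounded pointwise by $C|Y-Y'|$. Estimate \eqref{E:Difference} proves uniqueness.

\subsubsection{The case $r=s$}\label{SS:Edge}
We follow the frequency envelope form of the Bona-Smith argument; see \cite{IT}. Let $\mathcal B\subset\cD^{s,s}$ be a bounded set of data for which $Y_0$ takes values in a fixed compact subset of $\cO$. Choose $K$ to contain this subset in its interior. Let $S_j$ be the Fourier projection onto $|\xi|\le2^j$, and set $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$.

For $V_0\in\mathcal B$, let $V_j$ be the smooth solution with datum $\bar V+S_j(V_0-\bar V)$. For $j\ge j_0(\mathcal B)$, these data stay a fixed distance from $\partial K$. As long as $Y_j\in K$, Sobolev embedding and \eqref{E:System} give $\cN\le C(K)(1+\|V_j-\bar V\|_{s,s})$. A continuity argument based on \eqref{E:Tame} with $k=s$ yields a time $T=T(\mathcal B)>0$ up to which $Y_j\in K$ and $V_j-\bar V$ is uniformly bounded in $X^{s,s}$. By \eqref{E:Tame} with $k=4$ and the continuation principle of Section \ref{S:Reformulation}, $V_j$ exists on all of $[0,T]$.

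By \eqref{E:Difference} and interpolation, $V_j$ converges in $C([0,T],\cD^{q,q})$ for $5/2<q<s$. The limit $V$ is a solution with datum $V_0$. Put $a_l=\|\Delta_l(V_0-\bar V)\|_{s,s}$. For $j\ge j_0$, we use \eqref{E:Difference}, and \eqref{E:Tame} with $k=s+1$, to get
\begin{align*}
\|\Delta_j(V(t)-\bar V)\|_{s,s}&\lesssim2^{js}\|V(t)-V_j(t)\|_{0,0}+2^{-j}\|V_j(t)-\bar V\|_{s+1,s+1}\\
&\lesssim\sum_{l\ge0}2^{-|j-l|}a_l .
\end{align*}
The right-hand side is independent of $t$, and it defines an element of $\ell^2$ that depends continuously on $V_0$. Hence the high-frequency tails of $V(t)-\bar V$ in $X^{s,s}$ are small uniformly in $t$, and uniformly along any convergent sequence of data in $\mathcal B$. Since \eqref{E:Difference} controls the low frequencies, $V\in C([0,T],\cD^{s,s})$ and $V$ depends continuously on $V_0$.

The orbit of a solution over any interval $[0,T]$ with $T<T^*$ is compact. A small neighborhood of it is therefore a set of the type $\mathcal B$. Iterating the local result finitely many times proves continuous dependence on $[0,T]$. By approximation, \eqref{E:Tame} with $k=s$ then holds for $V$ itself.

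Suppose that $T^*<\infty$ and that neither alternative of the theorem occurs. Then $Y$ is bounded, $\inf P>0$, and $\inf\eta>0$ by \eqref{E:EN1}. By \eqref{E:Tame}, the whole orbit is a set of the type $\mathcal B$. So the solution extends past $T^*$, a contradiction.

\subsubsection{The case $s<r\le s+2$}
Let $V$ be the solution in $\cD^{s,s}$, and fix $T<T^*$. The functions $z_\pm=\varphi\pm i\Lambda^{-1}\partial_t\varphi$ satisfy
\[
z_\pm(t)=e^{\mp it\Lambda}z_\pm(0)+Z_\pm(t),\qquad Z_\pm(t)=\pm i\int_0^te^{\mp i(t-t')\Lambda}\Lambda^{-1}G(Y)\,dt'.
\]
The first term lies in $C([0,T],H^r)$. The second lies in $C([0,T],H^{s+1})$. Both depend continuously on the datum. This settles $r\le s+1$.

Now let $r>s+1$. It suffices to show that $Z_\pm$ lies in $C([0,T],H^{s+2})$ and depends continuously there on $V_0\in\cD^{s,s+1}$. Assume first that $V$ is smooth. Write $G_W$ and $G_\phi$ for the partial derivatives of $G$, evaluated at $Y$. Set
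\[
u=\Lambda^s(W-\bar W),\qquad f=Lu,\qquad F=\Lambda^sG(Y)-G_Wu.
\]
Then
\begin{align*}
f&=\Lambda^s(B^\mu\partial_\mu\phi)-[\Lambda^s,A^k]\partial_kW,\\
\partial_kF&=[\Lambda^s,G_W]\partial_kW+\Lambda^s(G_\phi\partial_k\phi)-(\partial_kG_W)u .
\end{align*}
By \eqref{E:KP}, the bilinear map $(a,h)\mapsto[\Lambda^s,a]h$ is bounded from $H^s\times H^{s-1}$ to $L^2$. So these formulas define continuous maps $V\mapsto f\in L^2$ and $V\mapsto F\in H^1$ on $\cD^{s,s+1}$.

We have $L_\pm\Lambda^{s+2}Z_\pm=\pm i\Lambda(G_Wu+F)$. Apply \eqref{E:Right} with the row vector $m_\pm=G_W(A(\omega)\mp I)^{-1}$. The terms $i\Lambda(G_Wu)$ cancel, leaving
\begin{equation}\label{E:Smoothing}
L_\pm\big(\Lambda^{s+2}Z_\pm\pm\Op'(m_\pm)u\big)=\pm\big(i\Lambda F+\Op'(m_\pm)f+\Op'(\widetilde m_\pm)u\big).
\end{equation}
The symbols involve only $Y$ and $DY$, and these depend continuously on $V\in\cD^{s,s+1}$ in $L^\infty$. By \eqref{E:OpBound}, both $\Op'(m_\pm)u$ and the right-hand side of \eqref{E:Smoothing} are continuous $L^2$-valued functions of $V\in\cD^{s,s+1}$. Duhamel's formula therefore expresses $\Lambda^{s+2}Z_\pm$ as a continuous function of $V$, from $C([0,T],\cD^{s,s+1})$ into $C([0,T],L^2)$. Approximating $V_0$ by smooth data and using the case $r=s+1$, we see that the same formula holds for every $V_0\in\cD^{s,s+1}$. This proves the claim.

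Thus $V$ stays in $\cD^{s,r}$ for as long as it exists in $\cD^{s,s}$. The regularity of $\partial_tV$ is read off from \eqref{E:System}. \qed

\subsection{Proof of Theorem \ref{T:Nonuniform}}
Every nonempty open set contains a test datum. By Remark \ref{R:Superposition}, it suffices to construct a counterexample in an arbitrarily small ball about $\bar V$, using test data whose supports lie in a fixed compact set.

Take $\chi\in C_c^\infty$ equal to $1$ on $|x|\le2T+2$, and a nonzero $\theta\in C_c^\infty(\{|x|<1\})$. For $\lambda\ge1$, let $V^{a,\lambda}$ be the solution whose datum agrees with $\bar V$ except for
\[
U^1=a\chi(x),\qquad\eta=\bar\eta+\delta\lambda^{3/2-s}\theta(\lambda x).
\]
These data are within $C(a+\delta)$ of $\bar V$ in $X^{s,r}$. Fix a small $\delta>0$ and let $a\ge0$ be small. By Theorem \ref{T:WP}, the solutions exist on $[0,T]$.

As $\lambda\to\infty$, the entropy bump tends to $0$ in $H^q$ for $5/2<q<s$. So $V^{a,\lambda}$ converges in $C([0,T],\cD^{q,q})$ to the solution without the bump, and the flows of the velocity fields $U^k/U^0$ converge in $C^1$. Constant states with $U\ne0$ are also solutions. By finite speed of propagation, the limiting flow at time $T$ is therefore, near the origin, the translation by $(Ta(1+a^2)^{-1/2},0,0)$.

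By \eqref{E:EN1}, the bump is carried by the flow. For fixed $a>0$ and large $\lambda$, the functions $\eta^{a,\lambda}(T)-\bar\eta$ and $\eta^{0,\lambda}(T)-\bar\eta$ thus have disjoint supports. A change of variables shows that their difference $d$ satisfies
\[
\|\nabla^jd\|_{L^2}=(\sqrt2+o(1))\,\delta\lambda^{j-s}\|\nabla^j\theta\|_{L^2}\qquad(j=0,1).
\]
By interpolation, $\|d\|_{H^s}\ge\|\nabla d\|_{L^2}^s\|d\|_{L^2}^{1-s}\ge c(\theta,s)\delta$ for $\lambda\ge\lambda(a)$. The two data are at distance $O(a)$. Letting $a\to0$ completes the proof. \qed

\subsection{Proof of Theorem \ref{T:Inflation}}

\subsubsection{The low Mach number limit}

\begin{lemma}\label{L:Mach}
Let $v\in C([0,T],H^\infty)$ solve the incompressible Euler equations
\begin{equation}\label{E:Euler}
\partial_tv+v\cdot\nabla v+\nabla\pi=0,\qquad\nabla\cdot v=0,
\end{equation}
with $v(0)=v_0\in C_c^\infty$. For small $\epsilon>0$, the datum $(\bar\eta,\bar P,\epsilon v_0(x/\epsilon),\bar\phi,0)$ launches a smooth solution $V^\epsilon$ of the EN$_\kappa$ system on $[0,T]$. On this interval, the spatial part of $U^\epsilon$ satisfies
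\[
\|\epsilon^{-1}U^\epsilon(t,\epsilon\,\cdot)-v(t)\|_{H^3}\le C\epsilon,
\]
and $\|\bV^\epsilon(t)-\bar\bV\|_{L^\infty}\le C\epsilon$. The constant $C$ may depend on $v$ and $T$.
\end{lemma}

\begin{proof}
In the variables $(\tau,y)=(t/\epsilon,x/\epsilon)$, system \eqref{E:Symmetric} reads $\cM^\mu(\bV)\partial_\mu\bV=\epsilon\mathcal F(\bV)$, to be solved for $\tau\le T/\epsilon$. All norms and derivatives in this proof refer to these variables. The pressure $\pi=(-\Delta)^{-1}\partial_j\partial_k(v^jv^k)$ lies in $C^1([0,T],H^\infty)$. Define
\[
\bV'(\tau,y)=\big(\bar\eta,\ \bar P+\epsilon^2(\bar R+\bar P)\pi(\epsilon\tau,y),\ \epsilon v(\epsilon\tau,y),\ \bar\phi,\ 0,0,0,0\big).
\]
Then $\|\bV'-\bar\bV\|_{H^4}\lesssim\epsilon$.

We claim that $\bV'$ solves the rescaled system up to an error of size $O(\epsilon^3)$ in $H^3$. The right-hand sides of \eqref{E:EN2} and \eqref{E:EN3} vanish, because $\psi=0$. In \eqref{E:EN2} we have $\partial_kU^k=0$, and the other terms are $O(\epsilon^3)$. In \eqref{E:EN3}, the terms of order $\epsilon^2$ cancel by \eqref{E:Euler}. The error in the equation for $\psi_0$ is $\epsilon(\kappa^2\bar\phi+R-3P)=O(\epsilon^3)$. The remaining equations hold exactly.

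Let $\mathbf d=\bV^\epsilon-\bV'$, so that $\|\mathbf d(0)\|_{H^3}\lesssim\epsilon^2$. As long as $\|\mathbf d\|_{H^3}\le\epsilon$, we have $\|\bV^\epsilon-\bar\bV\|_{H^3}+\|D\bV^\epsilon\|_{L^\infty}\lesssim\epsilon$. Put $\mathcal A^k=(\cM^0)^{-1}\cM^k$ and subtract the two systems. By the inequalities of the Appendix,
\[
\|\partial_\tau\mathbf d+\mathcal A^k(\bV^\epsilon)\partial_k\mathbf d\|_{H^3}+\|[\Lambda^3,\mathcal A^k(\bV^\epsilon)]\partial_k\mathbf d\|_{L^2}\lesssim\epsilon\|\mathbf d\|_{H^3}+\epsilon^3 .
\]
Hence $I=\langle\cM^0(\bV^\epsilon)\Lambda^3\mathbf d,\Lambda^3\mathbf d\rangle^{1/2}$ obeys $dI/d\tau\lesssim\epsilon I+\epsilon^3$. It follows that $\|\mathbf d\|_{H^3}\lesssim\epsilon^2$ for $\tau\le T/\epsilon$. For small $\epsilon$ this improves the assumed bound, and the continuation principle finishes the proof.
\end{proof}

\subsubsection{Proof of part (a)}\label{SS:PartA}
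By Remark \ref{R:Superposition}, we may assume $V_0=\bar V$. Proposition \ref{P:Incompressible} provides a solution $v$ of \eqref{E:Euler} on $[0,T]$, $T\le\delta$, with $v_0\in C_c^\infty$ and
\[
\|v_0\|_{\dot H^s}\le\delta/2,\qquad\|v(T)\|_{\dot H^s}\ge2/\delta .
\]
By Lemma \ref{L:Mach} and scaling, as $\epsilon\to0$,
\[
\epsilon^{s-5/2}\|U^\epsilon(0)\|_{H^s}\to\|v_0\|_{\dot H^s},\qquad\epsilon^{s-5/2}\|U^\epsilon(T)\|_{\dot H^s}\to\|v(T)\|_{\dot H^s}.
\]
Fix a small $\epsilon$ and let $J=\lceil\epsilon^{2s-5}\rceil$, so that $1\le J\epsilon^{5-2s}\le2$. Superpose $J$ translates of $V^\epsilon$ as in Remark \ref{R:Superposition}. As the distances between them tend to infinity, the $H^s$ norm of the resulting velocity at time $t$ tends to $J^{1/2}\|U^\epsilon(t)\|_{H^s}$. We obtain a smooth solution for which only the velocity is perturbed initially, and
\begin{equation}\label{E:Blocks}
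\|U(0)\|_{H^s}\le\delta,\qquad\|U(T)\|_{H^s}\ge\delta^{-1},\qquad\sup_{[0,T]}\|\bV-\bar\bV\|_{L^\infty}\le\delta .
\end{equation}
This proves (a) for every $r$.

\begin{remark}\label{R:Euler}
Deleting $\phi$, $\psi$, and $\mathcal F$ from this argument proves norm inflation in $H^s$, $0<s\le5/2$, for the relativistic Euler equations on Minkowski space. The equation of state is arbitrary, and the solutions are isentropic.
\end{remark}

\subsubsection{Proof of part (b)}
Let $V_0$ be coupled at the point $x_0$, and take a nonzero $\theta\in C_c^\infty$. For an exponent $q>5/2$ chosen below, set
\[
\theta_\lambda(x)=\lambda^{3/2-q}\theta(\lambda(x-x_0)),\qquad\text{so that}\quad\|\theta_\lambda\|_{H^k}\lesssim\lambda^{k-q}\quad(k\ge0).
\]
We perturb $V_0$ and follow one component $h$ of the solution, in a norm $\|\cdot\|$.

\emph{Case 1: $r<s$.} Choose $\max(r,5/2)<q<s$ and add $\theta_\lambda$ to $\phi_0$. Let $h=W-\bar W$, $\|\cdot\|=\|\cdot\|_{H^s}$, and $\gamma=s-q$.

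\emph{Case 2: $r>s+2$.} Choose $s<q<r-2$ and add $\theta_\lambda e$ to $W_0$, where $e\in\R^5$ satisfies $G_W(Y_0(x_0))e\neq0$. Such an $e$ exists because the differential of $\rho-3p$ is nonzero. Let $h=\partial_t\phi$, $\|\cdot\|=\|\cdot\|_{H^{r-1}}$, and $\gamma=r-2-q$.

In both cases $\gamma>0$, and the perturbed data tend to $V_0$ in $X^{s,r}$ as $\lambda\to\infty$. We claim that, for large $\lambda$,
\begin{equation}\label{E:Taylor}
\|h(0)\|\lesssim1,\qquad\|\partial_th(0)\|\gtrsim\lambda^{1+\gamma},\qquad\sup_{t\le1/\lambda}\|\partial_t^2h(t)\|\lesssim\lambda^{2+\gamma}.
\end{equation}
Taylor's formula then gives $\|h(c/\lambda)\|\gtrsim\lambda^\gamma$ for a small fixed $c>0$, which proves (b).

The first bound in \eqref{E:Taylor} is clear. For the second, let $w_\lambda$ be the change in $\partial_th(0)$ caused by the perturbation. By \eqref{E:System}, we have the following limits in $L^2(dy)$:
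\begin{align*}
\lambda^{q-5/2}w_\lambda(x_0+y/\lambda)&\to B^k(Y_0(x_0))\partial_k\theta(y)&&\text{in Case 1},\\
\lambda^{q-3/2}w_\lambda(x_0+y/\lambda)&\to G_W(Y_0(x_0))e\,\theta(y)&&\text{in Case 2}.
\end{align*}
Neither limit is zero. In Case 1 this follows from \eqref{E:EN3}, since $R\ne3P$ at $x_0$ and the matrix $(\Pi^{kj})$ is invertible. Scaling and lower semicontinuity of the homogeneous Sobolev norms give $\|w_\lambda\|\gtrsim\lambda^{1+\gamma}$.

For the third bound, note that the perturbed data are bounded in $\cD^{q,q}$ and converge uniformly. By Section \ref{SS:Edge}, their solutions exist on a common interval, with $Y$ in a fixed compact set and $\cN\lesssim1$. From \eqref{E:Tame}, \eqref{E:System}, and \eqref{E:Product} we get
\begin{equation}\label{E:High}
\|Y-\bar Y\|_{H^k}\lesssim\lambda^{k-q},\qquad\|DY\|_{H^k}\lesssim\lambda^{k+1-q}\qquad(k\ge q).
\end{equation}
In Case 1, it follows that $\nabla DY$ and $\partial_t^2\phi$ are $O(\lambda)$ in $L^\infty$ and $O(\lambda^{s+2-q})$ in $H^s$. Now $\partial_t^2W$ is a sum of terms of the forms $a(Y)\,DY\,DY$, $a(Y)\nabla DY$, and $a(Y)\partial_t^2\phi$. So \eqref{E:Product} bounds it by $C\lambda^{s+2-q}$ in $H^s$.

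In Case 2, we have $\partial_t^2h=-\Lambda^2\partial_t\phi+\partial_t(G(Y))$. The last term is $O(\lambda^{r-q})$ in $H^{r-1}$ by \eqref{E:High}. The data for $\phi$ do not depend on $\lambda$, so the energy estimate for the Klein-Gordon equation gives
\[
\|\partial_t\phi(t)\|_{H^{r+1}}\lesssim1+t\lambda^{r+1-q}\lesssim\lambda^{r-q}\qquad(t\le1/\lambda).
\]
Since $r-q=2+\gamma$, this proves \eqref{E:Taylor}. \qed

\subsection{Proof of Theorem \ref{T:Nonexistence}}

\subsubsection{The case $s>5/2$}
Let $q=\min(s,r)>5/2$. By Remark \ref{R:Coupled} and Theorem \ref{T:WP}, there is a closed ball $\mathcal B\subset\cD^{s,r}$ of coupled data whose solutions in $\cD^{q,q}$ exist on a common interval $[0,T_0]$. For $j\ge1$ let
\[
\mathcal B_j=\{V_0\in\mathcal B:\ \|V(t)-\bar V\|_{s,r}\le j\text{ for }0\le t\le T_0/j\}.
\]
This set is closed, by continuous dependence in $\cD^{q,q}$ and weak lower semicontinuity of the norm. It has empty interior, by Theorem \ref{T:Inflation}(b) and the density of test data. By Baire's theorem, some $V_0\in\mathcal B$ belongs to no $\mathcal B_j$. Uniqueness in $\cD^{q,q}$ shows that $V_0$ has no solution in any $C([0,T],\cD^{s,r})$.

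\subsubsection{The case $s\le5/2$}
Here a solution need not be Lipschitz, and \eqref{E:Difference} is not available. We use instead the relative entropy method of Dafermos \cite[Chapter 5]{Daf}.

\begin{lemma}\label{L:WeakStrong}
There are a neighborhood $\mathcal U$ of $\bar\bV$ and a constant $c_0$ with the following property. Let $\bV$ be a continuous solution of \eqref{E:Symmetric} with $D\bV\in L^2_{loc}$, and let $\bV'$ be a smooth solution. Suppose that both take values in $\mathcal U$ on a truncated cone $\{|x-x_0|\le\varrho-c_0t,\ 0\le t\le T\}$ and agree on its base. Then they agree on the cone.
\end{lemma}

\begin{proof}
The chain rule is valid for $\bV$. With $\mathcal T^{\mu\nu}=(\rho+p)U^\mu U^\nu+p\Mg^{\mu\nu}$, equations \eqref{E:EN1}--\eqref{E:EN3} give
\[
\partial_\mu\big(\alpha(\eta)nU^\mu\big)=-3\alpha(\eta)nU^\mu\psi_\mu,\qquad\partial_\mu\mathcal T^{\mu\nu}=(3p-\rho)\psi^\nu-4\mathcal T^{\mu\nu}\psi_\mu
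\]
for every smooth $\alpha$. Near $\bar\bV$ we may take $\bu=(nU^0,n\eta U^0,\mathcal T^{0j},\phi,\psi)$ as coordinates. The system becomes $\partial_t\bu+\partial_k\Phi^k(\bu)=\Gamma(\bu)$, with smooth $\Phi^k$ and $\Gamma$. For any constant $\beta$, it has the entropy and entropy flux
\begin{align*}
S&=\mathcal T^{00}+\beta(\eta-\bar\eta)^2nU^0+\tfrac12\Big(\varphi^2+\sum_\mu\psi_\mu^2\Big),\\
S^k&=\mathcal T^{k0}+\beta(\eta-\bar\eta)^2nU^k-\psi_0\psi_k ;
\end{align*}
that is, $dS^k=dS\,d\Phi^k$.

The Hessian of $S$ at $\bar\bu$ is positive definite for large $\beta$. Indeed, with $\mathbf m=(\mathcal T^{0j})$,
\[
\mathcal T^{00}=\rho(nU^0,\eta)+\frac{|\mathbf m|^2}{2(\rho+p)}+O(|\mathbf m|^4).
\]
In the plane of the first two coordinates, the Hessian of $\rho$ is positive on the line $d\eta=0$, because $\partial_n^2\rho=\partial_np/n>0$. The term containing $\beta$ contributes $2\beta\bar n(d\eta)^2$. Let $\mathcal U$ correspond to a small ball about $\bar\bu$ on which $S$ is uniformly convex.

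Define
\begin{align*}
H&=S(\bu)-S(\bu')-dS(\bu')(\bu-\bu'),\\
H^k&=S^k(\bu)-S^k(\bu')-dS(\bu')\big(\Phi^k(\bu)-\Phi^k(\bu')\big).
\end{align*}
Then $H$ is comparable to $|\bu-\bu'|^2$, and $|(H^1,H^2,H^3)|\le c_0H$ for some $c_0$. Since $d^2S\,d\Phi^k$ is symmetric, we compute
\begin{align*}
\partial_tH+\partial_kH^k={}&\big(dS(\bu)-dS(\bu')\big)\Gamma(\bu)-d^2S(\bu')\big(\Gamma(\bu'),\bu-\bu'\big)\\
&-d^2S(\bu')\big(\partial_k\bu',\ \Phi^k(\bu)-\Phi^k(\bu')-d\Phi^k(\bu')(\bu-\bu')\big).
\end{align*}
The right-hand side is at most $C(1+|\nabla\bu'|)H$. Integration over the cone and Gronwall's inequality give $H=0$.
\end{proof}

For $j\ge1$, let $V^j$ be a solution on $[0,t_j]$, $t_j\le2^{-j}$, that satisfies \eqref{E:Blocks} with $\delta=2^{-j}$. Translate it so that $V^j-\bar V$ is supported in a ball $B(x_j,\varrho_j)$ for all $t\le t_j$. We arrange that the balls $B(x_j,\varrho_j+1+c_0)$ are pairwise disjoint and escape to infinity. Then $V_0=\bar V+\sum_j(V^j(0)-\bar V)$ belongs to $\cD^{s,r}$.

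Suppose that $V_0$ launches a solution $V\in C([0,T],\cD^{s,r})$. Then $\bV-\bar\bV$ belongs to $C([0,T],H^q)\cap C^1([0,T],L^2)$, where $q=\min(s,r-1)>3/2$. In particular, $\bV$ is continuous and tends to $\bar\bV$ as $|x|\to\infty$, uniformly in $t$. For large $j$, Lemma \ref{L:WeakStrong} therefore gives $V=V^j$ on $[0,t_j]\times B(x_j,\varrho_j+1)$.

Choose cutoffs $\chi_j$ supported in these last balls, equal to $1$ on $B(x_j,\varrho_j)$, and with derivatives bounded uniformly in $j$. Then
\[
2^j\le\|U^j(t_j)\|_{H^s}=\|\chi_jU(t_j)\|_{H^s}\lesssim\sup_{[0,T]}\|V-\bar V\|_{s,r},
\]
which is impossible for large $j$. \qed

\appendix
\section{Appendix}

\subsection{Calculus inequalities}
Let $k>0$, let $a$ be smooth on the state space, and let $Y$ take values in a compact subset $K$ of it. Then
\begin{align}
\|a(Y)-a(\bar Y)\|_{H^k}&\le C(a,K,k)\|Y-\bar Y\|_{H^k},\label{E:Moser}\\
\|gh\|_{H^k}&\lesssim\|g\|_{L^\infty}\|h\|_{H^k}+\|g-\bar g\|_{H^k}\|h\|_{L^\infty},\label{E:Product}\\
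\|[\Lambda^k,g]h\|_{L^2}&\lesssim\|\nabla g\|_{L^\infty}\|h\|_{H^{k-1}}+\|g-\bar g\|_{H^k}\|h\|_{L^\infty},\label{E:KP}
\end{align}
where $\bar g$ is a constant with $g-\bar g\in H^k$. For $k>3/2$, the map $Y\mapsto a(Y)-a(\bar Y)$ is Lipschitz in $H^k$ on bounded sets of such $Y$. Inequality \eqref{E:KP} is due to Kato and Ponce \cite{KP}. For the others, see \cite[Section 2.8]{BCD}.

\subsection{Incompressible flow}

\begin{proposition}\label{P:Incompressible}
Let $0<s\le5/2$ and $\delta>0$. There are $T\in(0,\delta]$ and a solution $v\in C([0,T],H^\infty)$ of \eqref{E:Euler} with $v(0)\in C_c^\infty$, $\|v(0)\|_{\dot H^s}\le\delta$, and $\|v(T)\|_{\dot H^s}\ge\delta^{-1}$.
\end{proposition}

\begin{proof}
For $s<5/2$ this is Luo's theorem \cite[Theorem 1.1]{Luo}. For $s=5/2$ we use the theorem of Bourgain and Li \cite{BL} for the three-dimensional noncompact case, with zero background vorticity. It provides a solution $u$ on an interval $[0,T_0]$, given by the Biot-Savart law, such that
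\[
u(0)\in H^{5/2},\qquad\|u(0)\|_{\dot H^{5/2}}<\delta,\qquad\curl u\in L^\infty([0,T_0],L^1\cap L^\infty),
\]
and such that $\|\curl u(t)\|_{\dot H^{3/2}}$ is essentially unbounded on every interval $(0,t_0]$.

Suppose that the proposition fails. Approximate $u(0)$ in $H^{5/2}$ by divergence-free fields $v_j(0)\in C_c^\infty$ with $\|v_j(0)\|_{\dot H^{5/2}}\le\delta$. Their smooth solutions satisfy $\|v_j(t)\|_{\dot H^{5/2}}<\delta^{-1}$ for $t\le\delta$, as long as they exist. A smooth solution persists while its vorticity is integrable in time with values in BMO \cite{KT}, and $\dot H^{3/2}\subset\mathrm{BMO}$. So the $v_j$ exist on $[0,\delta]$. By conservation of energy, they are uniformly bounded in $H^{5/2}\subset L^\infty$.

We conclude by Yudovich's argument. The field $u$ is bounded in $L^2\cap L^\infty$, and $\|\nabla u\|_{L^b}\le Cb$ for $2\le b<\infty$. Hence $e_j=\|v_j-u\|_{L^2}^2$ satisfies $e_j'\le Cb\,e_j^{1-1/b}$. This gives $\limsup_je_j(t)\le(Ct)^b$. Letting $b\to\infty$, we find that $v_j(t)\to u(t)$ in $L^2$ on some interval $[0,t_0]$. There $\|u(t)\|_{\dot H^{5/2}}\le\delta^{-1}$, a contradiction.
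\end{proof}

\end{document}
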